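# Exact rank thresholds for the Burer–Monteiro method under bounded treewidth and rank-width

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large the factorization rank must be for the Burer–Monteiro method to solve a structured semidefinite program. If the sparsity graph has treewidth t, then at rank t+1 every second-order critical point is optimal, for every cost and almost every right-hand side. If the constraints fix the diagonal and the cost has rank-width k, the same holds at rank ⌊3k/2⌋+1. The best previous bound was 2k, and it covered only "non-flat" critical points. Both thresholds are optimal, and genericity cannot be removed. We also obtain benign landscapes for the squared stress of distance geometry on incomplete graphs.

## 1. Problem and results

Let C, A₁, …, A_m be real symmetric n×n matrices. Consider

$$\min\ \langle C,X\rangle\quad\text{subject to}\quad \langle A_i,X\rangle=b_i\ (\text{or}\le b_i),\qquad X\succeq0.\tag{SDP}$$

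The Burer–Monteiro problem (BM_p) substitutes X = YYᵀ with $Y\in\mathbb R^{n\times p}$ [3].

A feasible Y is *second-order critical* if there are multipliers λ_i such that S = C + Σλ_iA_i satisfies

$$SY=0,\qquad \langle SV,V\rangle\ge0\ \text{ whenever }\langle A_iY,V\rangle=0\text{ for all active }i.$$

Multipliers of inequalities must be nonnegative, and zero when inactive. We call (BM_p) *benign* if YYᵀ solves (SDP) for every second-order critical Y. The *Max-Cut SDP* has the constraints X_ii = 1.

The *sparsity graph* has an edge ij if C or some A_l has a nonzero (i,j) entry. For *rank-width*, take a tree of maximum degree three with leaves 1, …, n. Each edge splits the leaves into I and Iᶜ. The rank-width of C is the minimum, over such trees, of the largest real rank of a submatrix C[I,Iᶜ].

### Previous results

- **General bounds.** Boumal, Voroninski and Bandeira [2] proved that smooth equality-constrained problems are benign for almost every C when p(p+1)/2 > m. For Max-Cut, p > n/2 suffices for every C. Waldspurger and Waters [15] showed that the first bound is essentially optimal. O'Carroll, Srinivas and Vijayaraghavan [11] did the same for the second. Sparse costs form a null set, so the generic theorem says nothing about them.
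- **Treewidth.** A solvable SDP of treewidth t has a solution of rank at most t+1 [7, 10]; see Tang and Toh [13] for extensions. These are existence results and do not describe critical points.
- **Rank-width.** Wu [16] asked whether the structure of C can lower the rank needed for *every* second-order critical point to be optimal. For Max-Cut with rank-width k and p ≥ 2k, Wu proved optimality of the *non-flat* second-order critical points. Non-flatness means that every cost-preserving motion $y_i(s)=e^{s\Omega_i}y_i$ of the rows, with Ω_i skew, preserves YYᵀ.

### New results

**Theorem 1 (treewidth).** Suppose the sparsity graph has treewidth at most t, and p ≥ t+1.

(i) Whenever (SDP) has an optimal solution, every feasible Y is joined to a factor of an optimal solution by a continuous feasible path along which the cost does not increase.

(ii) For every b outside a proper algebraic subset of ℝᵐ, which depends on C and the A_i, the problem (BM_p) is benign.

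No genericity is required of C or the A_i. Linearly dependent equality constraints should be deleted first, since otherwise almost every b is infeasible.

**Theorem 2 (rank-width).** Suppose the constraints are X_ii = b_i > 0 and C has rank-width at most k, where k ≥ 1. If p > 3k/2, then (i) and (ii) hold.

**Corollary 3.** For the Max-Cut SDP, (BM_p) is benign in each of the following cases:

(a) for almost every weighting of a given graph G, if p ≥ tw(G)+1;

(b) on a relatively open dense subset of the costs of rank-width at most k, if p > 3k/2.

**Theorem 4 (optimality).** The following hold for the Max-Cut SDP.

(a) If 1 ≤ p ≤ t, some cost of treewidth at most t has a neighbourhood consisting of non-benign costs.

(b) If 1 ≤ p ≤ 3k/2, some cost of rank-width at most k has a neighbourhood in which (BM_p) always has a non-global local minimum.

(c) For every p ≥ 2, some cost with n = 3p−1, treewidth 2 and rank-width at most 2 has a non-global local minimum in (BM_p).

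This settles Wu's question for both parameters. No function of the width suffices for all instances, and the generic thresholds are exactly **t+1** and **⌊3k/2⌋+1**.

Our last result concerns the squared stress of a graph G = ([n],E) with weights ω_ij > 0:

$$g_d(y_1,\dots,y_n)=\sum_{ij\in E}\omega_{ij}\big(\|y_i-y_j\|^2-d_{ij}\big)^2,\qquad y_i\in\mathbb R^p .$$

For the complete graph with equal weights and exact data from ℝ^ℓ, all second-order critical points are global minima when p ≥ 2ℓ+2 (Criscitiello [6]), and in fact when p ≥ ℓ+1 (Yan and Zhao [17]). The extension to incomplete graphs, particularly universally rigid frameworks, is posed as an open problem in [6].

**Theorem 5.** Let G be connected and p ≥ tw(G) ≥ 1. For every $d\in\mathbb R^E$, every configuration is joined to a global minimizer by a path along which g_d does not increase. For almost every d, every second-order critical point of g_d is a global minimizer, even among configurations in all dimensions.

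For example, an (ℓ+1)-tree in general position in ℝ^ℓ is universally rigid. Indeed, in any realization each maximal clique lies in an ℓ-flat, and consecutive cliques share an affine basis. For these sparse frameworks one extra dimension suffices, almost surely under any noise with a density.

**Scope.** We claim no running-time bound. For exceptional b we prove (i) only, so Wu's theorem on non-flat points is not subsumed there.

### Method

The starting point is the *partition-adapted perturbation* of Chen, Belabbas and Başar [4, §3.2]. They deform one piece of a triangulated planar framework and carry the other pieces along by congruences, following the order in which the framework was built. Together with a Morse hypothesis, this reduces global stability to questions about single pieces.

Section 3 extends their construction to finite deformations, arbitrary dimension and degenerate hinges. Section 2 replaces their Morse hypothesis by a Morse–Bott theorem valid in every linear space of matrices. Path lifting was used to exclude spurious valleys of neural networks in [14]. Sard's theorem is a classical source of generic second-order conditions [12].

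We use the following standard facts about semialgebraic sets [1, 8]:

- First-order definable sets are semialgebraic.
- A semialgebraic set is a finite disjoint union of smooth submanifolds. It has finitely many connected components, each semialgebraically path connected.
- A nonempty semialgebraic Z satisfies $\dim(\overline Z\setminus Z)<\dim Z$. If Z is null, it lies in a proper algebraic set.
- A semialgebraic family of nonempty sets has a semialgebraic selection.
- A bounded semialgebraic function of one variable is continuous off a finite set and has one-sided limits.

## 2. From paths to critical points

Let L be any linear space of symmetric n×n matrices, and let P be the orthogonal projection onto L. Put π(Y) = P(YYᵀ). Its derivative at Y is RV = P(YVᵀ+VYᵀ), and

$$\langle M,RV\rangle=2\langle MY,V\rangle\qquad(M\in L).\tag{1}$$

Fix A₁, …, A_m ∈ L and a C^∞ function h: L → ℝ. Write $\mathcal Ax=(\langle A_i,x\rangle)_i$. For data (C,b) ∈ L×ℝᵐ, consider

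$$f(Y)=h(\pi(Y))+\langle C,\pi(Y)\rangle\qquad\text{on}\qquad \mathcal M=\{Y:\mathcal A\pi(Y)=b\}.$$

A point Y ∈ 𝓜 is *critical* if SY = 0, where $S=\nabla h(\pi(Y))+C+\mathcal A^*\lambda$ for some λ. The Hessian of the Lagrangian is

$$q(V,V')=2\langle SV,V'\rangle+\langle HRV,RV'\rangle,\qquad H=\nabla^2h(\pi(Y)),$$

regarded as a form on $T=\ker(\mathcal AR)$. The point is *second-order critical* if λ can be chosen so that also q ⪰ 0.

**Theorem 6.** For almost every (C,b) ∈ L×ℝᵐ, every critical point lies in a closed connected submanifold $K\subset\mathbb R^{n\times p}$ of critical points with the following properties. The map π is constant on K. At each point of K, the map 𝒜R is onto and the kernel of q is the tangent space of K.

*Proof.* Partition L into finitely many smooth submanifolds Σ, on each of which the matrix rank is constant. Then $E_\Sigma=\{(S,Y):S\in\Sigma,\ SY=0\}$ is a smooth vector bundle over Σ. Define

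$$\Psi_\Sigma:E_\Sigma\times\mathbb R^m\to L\times\mathbb R^m,\qquad (S,Y,\lambda)\mapsto\big(S-\nabla h(\pi(Y))-\mathcal A^*\lambda,\ \mathcal A\pi(Y)\big).$$

The preimage of (C,b) consists of the critical triples with S ∈ Σ. By Sard's theorem, almost every (C,b) is a regular value of every Ψ_Σ. Fix such data and a triple (S,Y,λ) in the manifold $Z=\Psi_\Sigma^{-1}(C,b)$.

Consider the subspace

$$\Lambda=\{(\dot S,RV):\ \dot S\in L,\ V\in\mathbb R^{n\times p},\ \dot SY+SV=0\}\subset L\times L .$$

For two of its elements, (1) gives

$$\langle\dot S,RV'\rangle=-2\langle SV,V'\rangle=\langle\dot S',RV\rangle .$$

So Λ is isotropic for the standard symplectic form on L×L, and dim Λ ≤ dim L.

Tangent vectors to E_Σ satisfy $\dot SY+SV=0$. Hence dΨ_Σ factors through the linear map

$$\Phi:\Lambda\times\mathbb R^m\to L\times\mathbb R^m,\qquad(\dot S,\dot x,\mu)\mapsto(\dot S-H\dot x-\mathcal A^*\mu,\ \mathcal A\dot x).$$

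Since dΨ_Σ is onto, so is Φ. The dimension bound then makes Φ injective. Thus

$$\dot S=HRV+\mathcal A^*\mu,\quad \dot SY+SV=0,\quad \mathcal ARV=0\quad\Longrightarrow\quad \dot S=0,\ \ RV=0,\ \ \mu=0.\tag{2}$$

Put N = {V : SV = 0, RV = 0}. We draw three conclusions.

First, (2) with V = 0 shows that $(\mathcal A^*\mu)Y=0$ implies μ = 0. By (1), 𝒜R is onto. In particular λ is unique.

Second, $q(V,V')=2\langle SV+(HRV)Y,V'\rangle$ and $T^\perp=\{(\mathcal A^*\mu)Y:\mu\in\mathbb R^m\}$. So V ∈ T lies in ker q exactly when $SV+(HRV+\mathcal A^*\mu)Y=0$ for some μ. By (2), ker q = N.

Third, the tangent space ker dΨ_Σ of Z equals {0}×N×{0}. One inclusion is (2). The other holds because (0,V) is tangent to the fibre of E_Σ whenever SV = 0.

These conclusions hold at every point of Z. Therefore S, λ and π are constant on each component of Z. The component of our triple is {S}×K×{λ}, where K is a submanifold with tangent spaces N. Finally, K is a connected component of the closed set {Y′ : SY′ = 0, π(Y′) = π(Y)}, so it is closed. ∎

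**Corollary 7.** For data as in Theorem 6, let Y be second-order critical. Then f is constant along every continuous path that starts at Y and stays in {Y′ ∈ 𝓜 : f(Y′) ≤ f(Y)}.

*Proof.* Near K, the set 𝓜 is a manifold, and along K the form q is the Hessian of f on 𝓜. Its nullity is constant on the connected set K. Hence so is its number of negative eigenvalues, which is zero at Y.

So the Hessian is positive definite transversally to K at every point of K. By the Morse–Bott lemma, f > f(Y) on U∖K for some neighbourhood U of K in 𝓜. Thus K is open and closed in the sublevel set, and the path stays in K. ∎

**Definition.** The space L *lifts at rank p* if the following holds for every $Y\in\mathbb R^{n\times p}$ and every X′ ⪰ 0. Put X(τ) = (1−τ)YYᵀ + τX′. Then there are a continuous path Y(σ) with Y(0) = Y and a continuous nondecreasing surjection τ: [0,1] → [0,1] such that

$$\langle M,Y(\sigma)Y(\sigma)^{\mathsf T}\rangle=\langle M,X(\tau(\sigma))\rangle\qquad\text{for all }M\in L .$$

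Every subspace of a space that lifts also lifts.

**Proposition 8.** Suppose L lifts at rank p.

(a) Let h be convex, and consider φ(X) = h(PX) + ⟨C,X⟩ on {X ⪰ 0 : 𝒜PX = b}. If φ attains its minimum, every Y ∈ 𝓜 is joined to a factor of a minimizer by a path in 𝓜 along which f does not increase. For almost every (C,b), every second-order critical point is a factor of a minimizer.

(b) If C and all A_i lie in L and the constraints are equalities, then conclusions (i) and (ii) of Theorem 1 hold.

*Proof.* (a) Lift the segment from YYᵀ to a minimizer. The lifted path is feasible, and a convex function on [0,1] that is minimized at 1 is nonincreasing. This proves the first claim.

Now take data as in Theorem 6 and a second-order critical Y. Suppose some feasible X′ has φ(X′) < f(Y). By convexity, the lift of the segment to X′ stays in the sublevel set of Y. It ends at a smaller value, contradicting Corollary 7.

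(b) Conclusion (i) is part of (a). For (ii), apply (a) with h = 0 to L₀ = span(C,A₁,…,A_m). The matrices $C'=cC+\mathcal A^*\mu$ with c > 0 form a nonempty open subset of L₀. By Fubini's theorem, one such C′ is benign for almost every b.

The costs C′ and C have the same optimal solutions. They also have the same second-order critical points, with multipliers related by λ′ = cλ − μ. So C is benign for almost every b. The exceptional set is semialgebraic and null, hence lies in a proper algebraic subset. ∎

## 3. Moving the pieces one at a time

Identify Y with the linear map y: ℝⁿ → ℝᵖ given by y(u) = Yᵀu. For a subspace B and a linear map w: B → ℝᵖ, let Γ(w) be the Gram form (u,v) ↦ ⟨w(u),w(v)⟩. Two maps have the same Gram form exactly when they differ by an element of O(p). If a symmetric matrix M has range in B, then ⟨M,X⟩ depends only on the restricted form X|_B.

A *subspace tree* is a sequence of subspaces B₁, …, B_r of ℝⁿ such that, for each j ≥ 2, the *hinge*

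$$D_j=B_j\cap(B_1+\dots+B_{j-1})$$

lies in $B_{i(j)}$ for some i(j) < j. Put D₁ = 0.

**Lemma 9 (gluing).** Let B₁, …, B_r be a subspace tree with dim D_j < p for all j. For τ ∈ [0,1], let F_j(τ) be a nonempty connected set of positive semidefinite forms on B_j of rank at most p. Assume that:

- the graph of each F_j is compact and semialgebraic;
- for j ≥ 2, every member of F_j(τ) agrees on D_j with every member of $F_{i(j)}(\tau)$.

Let y₀: ℝⁿ → ℝᵖ satisfy $\Gamma(y_0|_{B_j})\in F_j(0)$ for all j. Then there is a continuous path (τ(σ),y(σ)) starting at (0,y₀), with τ nondecreasing and τ(1) = 1, such that

$$\Gamma(y(\sigma)|_{B_j})\in F_j(\tau(\sigma))\qquad\text{for all }j\text{ and }\sigma .$$

*Proof.* We construct a semialgebraic path on B₁+…+B_j by induction on j. For j = 0, take τ(σ) = σ. At the end, keep y equal to y₀ on a complement of B₁+…+B_r.

Suppose the path is given on B₁+…+B_{j−1}. Define

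$$W(\sigma)=\{w:B_j\to\mathbb R^p\text{ linear}:\ w=y(\sigma)\text{ on }D_j,\ \ \Gamma(w)\in F_j(\tau(\sigma))\}.$$

The graph of W is compact and semialgebraic.

The map Γ: W(σ) → F_j(τ(σ)) is onto. To see this, factor a given form through ℝᵖ. On D_j the factor has the same Gram form as y(σ), so composing with an orthogonal map makes the two agree there. The fibres of Γ are the orbits of the orthogonal group of

$$N(\sigma)=\big(y(\sigma)(D_j)\big)^\perp .$$

This space is nonzero because dim D_j < p. For a unit vector ν ∈ N(σ), let ρ_ν be the reflection in ν^⊥.

*Claim: if 𝒞 is a connected component of W(σ), then W(σ) = 𝒞 ∪ ρ_ν𝒞.*

The connected group SO(N(σ)) preserves each component, so 𝒞 ∪ ρ_ν𝒞 is a union of fibres of Γ. This set and its complement are compact, because there are finitely many components. Their images are disjoint closed sets covering the connected set F_j(τ(σ)). So the complement is empty, which proves the claim.

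Choose semialgebraically w(σ) ∈ W(σ) and a unit vector ν(σ) ∈ N(σ). Divide [0,1] into finitely many intervals on whose interiors these choices are continuous. On each interval they extend continuously to the endpoints. The extended values still satisfy the same conditions, since those conditions are closed.

Start from $y_0|_{B_j}\in W(0)$ and treat the intervals in order. Suppose we have reached an element of W(a), where a is the left endpoint of the next interval. By the claim, a semialgebraic path in W(a) joins this element to w(a+) or to $\rho_{\nu(a+)}w(a+)$. Follow that path with σ frozen at a. Then cross the interval along w(σ) or $\rho_{\nu(\sigma)}w(\sigma)$, respectively.

Concatenate these finitely many paths and reparametrize. The new map on B_j always agrees with the old map on D_j, so together they define the required path on B₁+…+B_j. ∎

## 4. Treewidth

**Proposition 10.** Let B₁, …, B_r be a subspace tree with dim B_j ≤ p. The span of the symmetric matrices whose range lies in some B_j lifts at rank p.

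*Proof.* If D_j = B_j for some j ≥ 2, then $B_j\subset B_{i(j)}$ and B_j can be deleted. So we may assume dim D_j < p. Apply Lemma 9 with the singletons $F_j(\tau)=\{X(\tau)|_{B_j}\}$. ∎

**Proof of Theorem 1.** Take a rooted tree decomposition with bags V₁, …, V_r of size at most t+1, listing parents before children. Then V_j ∩ (V₁∪…∪V_{j−1}) lies in the parent bag, so the coordinate subspaces $B_j=\mathbb R^{V_j}$ form a subspace tree.

Every vertex and every edge lies in a bag. By Proposition 10, the space of symmetric matrices supported on the edges and the diagonal lifts at rank p. Proposition 8(b) now proves the theorem for equality constraints.

Replace each inequality by ⟨A_i,YYᵀ⟩ + ‖s_i‖² = b_i, with a new row s_i ∈ ℝᵖ. This adds isolated vertices to the sparsity graph and gives an equivalent SDP with equality constraints. Conclusion (i) follows at once.

For (ii), let Y be second-order critical with multipliers λ, and choose feasible s_i. Complementarity gives λ_is_i = 0, so the enlarged point is critical. A tangent vector (V,(v_i)) satisfies ⟨A_iY,V⟩ = 0 for every active constraint. Hence

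$$\langle SV,V\rangle+\sum_i\lambda_i\|v_i\|^2\ge0,$$

where the sum runs over the inequalities. So the enlarged point is second-order critical, and the equality case applies. ∎

**Proof of Theorem 5.** Take an optimal tree decomposition of G, ordered as above, and put

$$B_j=\Big\{u\in\mathbb R^{V_j}:\sum_iu_i=0\Big\}.$$

These spaces form a subspace tree, with dim B_j ≤ tw(G) ≤ p. Let $M_{ij}=(e_i-e_j)(e_i-e_j)^{\mathsf T}$. By Proposition 10, L = span{M_ij : ij ∈ E} lifts at rank p.

Up to a constant, g_d is the function f of Section 2 with m = 0 and

$$h(x)=\sum_{ij\in E}\omega_{ij}\langle M_{ij},x\rangle^2,\qquad C=-2\sum_{ij\in E}\omega_{ij}d_{ij}M_{ij}.$$

Here h is convex, and d ↦ C is a linear isomorphism from $\mathbb R^E$ onto L. The minimum over all X ⪰ 0 is attained, because g_d is coercive on centred configurations in ℝⁿ. Apply Proposition 8(a). ∎

## 5. Rank-width

The pieces now have dimension up to 2k, which may exceed p. However, each piece meets the others along only three subspaces of dimension at most k. Counting the resulting constraints gives a rank of about √3·k, as in a related estimate of Tang and Toh [13]. The next lemma shows that the constraints are dependent, which leads to the sharp constant.

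**Lemma 11.** Let W₁, W₂, W₃ ⊂ ℝʳ have dimension at most k, where r ≤ 2k and 2r ≥ 3k+3. Then the quadratic forms vanishing on all three subspaces form a space of dimension at least 3.

*Proof.* Enlarge each W_i to dimension k. The conclusion is a closed condition on the product of the three Grassmannians, so it suffices to prove it on a dense set. Since r ≤ 2k, we may assume W_i + W_j = ℝʳ for i ≠ j. The annihilators N_i of the W_i then intersect pairwise in 0.

The triples (α,β,γ) ∈ N₁×N₂×N₃ with α+β+γ = 0 form a space of dimension at least 3(r−k) − r ≥ 3. Choose three independent triples (α_j,β_j,γ_j).

The α_j are independent because N₂∩N₃ = 0. The β_j are independent because N₁∩N₃ = 0. All six are independent because N₁∩N₂ = 0. Hence the three quadratic forms

$$\alpha_i\beta_j-\alpha_j\beta_i\qquad(1\le i<j\le3)$$

are independent. They vanish on W₁, where all α_j = 0, and on W₂, where all β_j = 0. They also vanish on W₃, where β_j = −α_j. ∎

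The next lemma is a version of the connectedness of the one-skeleton of a convex body [9]. We give a direct proof.

**Lemma 12.** Let 𝒦 be a nonempty compact convex set of positive semidefinite forms, and let F be the set of its members of rank at most p. Suppose every point of 𝒦∖F is the centre of a two-dimensional disc contained in 𝒦. Then F is nonempty and connected.

*Proof.* Use induction on dim 𝒦. If dim 𝒦 ≤ 1, then F = 𝒦. The same holds if F contains a relative interior point, since such points have maximal rank. So assume that dim 𝒦 ≥ 2 and that F lies in the relative boundary.

For each unit vector θ parallel to the affine hull of 𝒦, let 𝒦_θ be the face on which ⟨θ,·⟩ is maximal. It has smaller dimension than 𝒦. A disc in 𝒦 centred in 𝒦_θ lies in 𝒦_θ. By induction, F∩𝒦_θ is nonempty and connected.

The compact set {(θ,Z) : Z ∈ F∩𝒦_θ} therefore maps onto a connected sphere with connected fibres. So it is connected. Its projection to the second coordinate is F. ∎

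**Proof of Theorem 2.** By Proposition 8(b), it suffices to show that the span of C and the diagonal matrices lifts at rank p. We may assume n ≥ 2. Fix Y and X′, and let X(τ) be the segment from YYᵀ to X′.

*The subspace tree.* Take a decomposition tree of width at most k. Suppress its vertices of degree two, and subdivide one edge to obtain a root. Each internal node v now has two children v′ and v″.

Let I_v be the set of leaves below v. As in [16], let $U_v\subset\mathbb R^{I_v}\subset\mathbb R^n$ be the column space of $C[I_v,I_v^c]$. Then dim U_v ≤ k, and U_v = 0 at the root. If $I_u\subset I_v$, then $I_v^c\subset I_u^c$, so

$$\text{the coordinate projection of }U_v\text{ to }\mathbb R^{I_u}\text{ lies in }U_u.\tag{3}$$

Put $B_v=U_{v'}\oplus U_{v''}$ for internal nodes and B_i = ℝe_i for leaves. By (3), U_v ⊂ B_v.

List parents before children. A node a preceding v is either a proper ancestor of v or has I_a disjoint from I_v. In both cases B_a projects into U_v on the coordinates I_v, by (3). Since $B_v\subset\mathbb R^{I_v}$, the hinge satisfies

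$$D_v\subset U_v\subset B_{\operatorname{parent}(v)} .$$

So we have a subspace tree with dim D_v ≤ k < p.

*The local sets.* For an internal node v, let C_v consist of the block $C[I_{v'},I_{v''}]$ and its transpose, with zeros elsewhere. Its range lies in B_v, and C − Σ_vC_v is diagonal.

Let 𝒦_v(τ) be the set of positive semidefinite forms Z on B_v such that

$$Z=X(\tau)\text{ on each of }U_{v'},\ U_{v''},\ U_v,\qquad \langle C_v,Z\rangle=\langle C_v,X(\tau)\rangle .$$

This set is closed and convex, and it contains $X(\tau)|_{B_v}$. It is bounded uniformly in τ, because the two diagonal blocks of Z are prescribed. Let F_v(τ) be the set of its members of rank at most p. For a leaf i, put $F_i(\tau)=\{X(\tau)|_{B_i}\}$.

The graphs of these families are compact and semialgebraic. The members of F_v(τ) and of the parent's set all agree with X(τ) on U_v, hence with each other on D_v. The Gram form of Y restricts to a member of every F_v(0).

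*Connectedness.* Let Z ∈ 𝒦_v(τ) have rank r > p. Then r ≤ dim B_v ≤ 2k and 2r ≥ 2p+2 ≥ 3k+3. Write Z = Γ(w) with w: B_v → ℝʳ onto.

By Lemma 11, the symmetric forms Δ vanishing on $w(U_{v'})$, $w(U_{v''})$ and $w(U_v)$ form a space of dimension at least 3. The map Δ ↦ Δ(w·,w·) is injective, and Z + Δ(w·,w·) is positive semidefinite for small Δ. Preserving ⟨C_v,Z⟩ imposes one more linear condition.

Thus Z is the centre of a two-dimensional disc in 𝒦_v(τ). By Lemma 12, F_v(τ) is nonempty and connected.

*Conclusion.* Lemma 9 gives a path Y(σ) whose Gram matrix has the same diagonal as X(τ(σ)) and the same inner product with every C_v. It therefore has the same inner product with C. This is the lifting property. ∎

**Proof of Corollary 3.** Let $D=\operatorname{Diag}(\sqrt{b_1},\dots,\sqrt{b_n})$. The substitution Y = DY′ identifies the problem with cost C and diagonal b with the Max-Cut problem for DCD.

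Both families of costs are semialgebraic and invariant under C ↦ DCD. By Theorems 1 and 2, DCD is benign for some D arbitrarily close to the identity. So the benign costs form a dense semialgebraic subset of each family.

Suppose the non-benign costs were also dense in a nonempty relatively open semialgebraic set O. Inside O, each of these two disjoint sets would lie in the closure of the other. Each would then have smaller dimension than the other, which is impossible. So the non-benign costs are nowhere dense. In case (a) the family is a linear space, and a nowhere dense semialgebraic subset of it is null. ∎

## 6. Proof of Theorem 4

All rows are now unit vectors, so the feasible set is a compact manifold and local minima are second-order critical. For p = 1 the feasible set is finite, and a single edge proves (a) and (b). Assume p ≥ 2.

A *spring* between vertices x and y consists of a new helper vertex u and the cost term ‖x+y−√2u‖². This term vanishes exactly when x ⊥ y and u = (x+y)/√2. Moreover,

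$$\|x+y-\sqrt2u\|^2\ \ge\ \big(\|x+y\|-\sqrt2\big)^2=\frac{4\langle x,y\rangle^2}{(\|x+y\|+\sqrt2)^2}\ \ge\ \tfrac13\langle x,y\rangle^2.\tag{4}$$

**(a)** Put a spring between every two of p+1 vertices. The resulting graph has treewidth p ≤ t. The SDP has value 0, but zero cost requires p+1 orthonormal vectors. By compactness, the minimum of (BM_p) is positive. The gap between the two values persists under small perturbations of the cost, so the global minimizers of (BM_p) do not solve (SDP).

**(b)** We use a matrix of the kind introduced in [11], and add springs to make the bad minimum stable under perturbation. Let

$$Q=I_p-\frac{\mathbf 1\mathbf 1^{\mathsf T}}{p-\frac12}.$$

Every principal submatrix of order p−1 is positive definite, but $\mathbf 1^{\mathsf T}Q\mathbf 1<0$.

Partition {1,…,p} into sets J₁, J₂, J₃ of sizes as equal as possible. Form three groups of vertices, where group g has one *main* vertex for each index i ∉ J_g. Then:

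- each group has at most ⌈2p/3⌉ ≤ k main vertices;
- each index i has exactly two copies, x_i and x_i′;
- any two indices occur together in some group.

Put a spring between every two main vertices of the same group, and assign its helper to that group. Let Δ be the p×p matrix with rows δ_i = x_i − x_i′. For ε > 0, define

$$f=\langle Q\Delta,\Delta\rangle+\varepsilon\sum(\text{spring terms}).$$

*Rank-width.* Take a decomposition tree with a central node whose three branches carry the three groups. Every cut has a side I contained in one group. Every nonzero entry of C[I,Iᶜ] lies in a row or column indexed by a main vertex of that group. There are at most k such rows and columns in total, so the rank is at most k.

*A local minimum.* Let Y₀ have x_i = x_i′ = e_i and all spring terms zero, so f(Y₀) = 0. The form ⟨QΔ,Δ⟩ is positive definite on matrices with zero diagonal, since each column of such a matrix has a zero entry. Because δ_i ⊥ x_i + x_i′,

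$$|\Delta_{ii}|\le\big\|e_i-\tfrac12(x_i+x_i')\big\|\,\|\delta_i\| .$$

Near Y₀ the diagonal of Δ is therefore arbitrarily small relative to Δ, and ⟨QΔ,Δ⟩ > 0 unless Δ = 0.

So f ≥ 0 near Y₀. Equality forces x_i = x_i′, makes the x_i orthonormal, and determines the helpers. It thus holds only on the O(p)-orbit of Y₀. Hence this orbit has a compact neighbourhood 𝒩 with f ≥ 0 on 𝒩 and f > 0 on ∂𝒩.

*It is not global.* At x_i = e₁ and x_i′ = −e₁ we have $f=4\,\mathbf 1^{\mathsf T}Q\mathbf 1+O(\varepsilon)$. Fix ε small enough that this is negative. After any sufficiently small perturbation of the cost, the minimum over 𝒩 is still attained in its interior and still exceeds the global minimum.

**(c)** Take vertices x, x′, z₁, …, z_{p−1}. Join each z_i to both x and x′ by springs, and put

$$f=-\tfrac17\|x-x'\|^2+\sum(\text{spring terms}).$$

The graph is a 2-tree on 3p−1 vertices. Choose a decomposition tree in which {x,x′} is a branch and each z_i with its two helpers is a branch. Every cut then has a side that either has at most two vertices or has outside neighbours only in {x,x′}. So the rank-width is at most 2.

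Let Y₀ have x = x′ = e_p, z_i = e_i and all spring terms zero. Write δ = x − x′. Near Y₀, the vectors z₁, …, z_{p−1}, (x+x′)/2 are close to an orthonormal basis, and δ is orthogonal to the last one. By (4),

$$\sum(\text{spring terms})\ \ge\ \tfrac13\sum_i\big(\langle x,z_i\rangle^2+\langle x',z_i\rangle^2\big)\ \ge\ \tfrac16\sum_i\langle\delta,z_i\rangle^2\ \ge\ \tfrac17\|\delta\|^2 .$$

So Y₀ is a local minimum with value 0. Replacing x′ by −e_p and resetting the helpers gives the value −4/7. ∎

**Remark.** Genericity is also needed in Theorem 5, even for exact data from a universally rigid framework. Take adjacent vertices x and x′ at positions −1 and 1 on a line. Join both to 5p further vertices z_i at position 0, and use unit weights. The treewidth is 2.

In ℝᵖ, put x = x′ = 0 and five of the z_i at each basis vector. The squared stress is 16. With δ = x − x′ and c = (x+x′)/2, all nearby configurations satisfy

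$$g_d\ \ge\ 16-8\|\delta\|^2+2\sum_i\langle\delta,c-z_i\rangle^2\ \ge\ 16 .$$

The global minimum is 0. For non-global minima on complete graphs when p = ℓ, see [5].
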